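\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm,slashed,a4wide,cite}
\usepackage[T1]{fontenc}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\one}{{\bf 1}}
\newcommand{\mb}{\bar\mu}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newtheorem{result}{Result}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\bf\Large Matching exact matrix elements with Born events of unknown
spin state: $\gamma^*\to\pi^+\pi^-(N\gamma)$ and $W\to l\nu(N\gamma)$}

\vspace{1.5cm}
{\bf ABSTRACT}
\end{center}

Programs such as {\tt PHOTOS} add photons to decays generated at Born level.
For a parent of spin one, their exact kernels need its spin state. For
$\gamma^*\to\pi^+\pi^-\gamma$ the correcting weight also becomes large near
the zero of the Born cross section. A prescription due to Kleiss avoids
both problems for one emission from massless fermions. We derive a necessary
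and sufficient condition for such a prescription to exist, and apply it to
two decays with arbitrary masses and any number $N$ of photons.

For $\gamma^*\to\pi^+\pi^-N\gamma$ the prescription always exists. The
complete tree level distribution of scalar QED is obtained with spin weight
identically one, for every spin state and without knowledge of that state.
For unpolarized beams this remains true with arbitrary decay amplitudes.
The single photon algorithm is given in closed form.

For $W\to l\nu N\gamma$ the prescription exists only if $N=1$ and $m_l=0$.
In the other cases we construct a spin weight bounded by $2+m_l^2/M_W^2$.
For massless leptons and $N\ge2$ this bound is the best possible. For $N=1$
it improves to $1+\frac32m_l^2/M_W^2$. In $W\to\mu\nu\gamma$ the spin state
can then be ignored, with an error below $3\cdot10^{-6}$ of the radiative
rate. All results are analytical.

\vspace{1cm}
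\end{titlepage}

\section{Introduction}

Precise measurements are compared with theory through simulated events, and
the simulation is usually divided between several programs. One of them
produces a resonance and decays it at Born level. Another, often
{\tt PHOTOS} \cite{photos}, adds QED bremsstrahlung to the decay. This
division is most useful if the second program needs nothing but the momenta
of the decay products. The spin density matrix of the resonance is rarely
stored in an event record, and after a complicated production process it is
hard to recover.

Nanava, Xu and W\c{a}s \cite{NXW} examined this issue for $W\to l\nu\gamma$
and $\gamma^*\to\pi^+\pi^-\gamma$. They separated the first order amplitudes
into gauge invariant parts and built correcting weights from them. For a
polarized $W$ the universal kernel overpopulated some regions by up to 14\%.
The exact weight removed the excess, but it depends on the $W$ spin. For
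$\gamma^*$ the exact weight depends on the spin too, and it has a tail of
large values near the Born zero. This obstructed the use of the complete
matrix element. Amplitudes with two or more photons were not treated.

The C++ version of {\tt PHOTOS} orients its exact kernels with the help of
the mothers of the decaying particle \cite{cpp}. A spin summed kernel for
$\tau\to\pi\nu\gamma$ was added recently \cite{tau}. The shower of
Ref.~\cite{vincia} uses unpolarized antennae, with matrix element corrections
for up to two photons in selected decays. Dedicated generators for pion
pairs \cite{babayaga,sherpa,phokhara} include many more corrections than we
consider, but they simulate the whole process, beams included. In
{\tt POWHEG}, Born zeros are handled by generating part of the real cross
section separately \cite{powheg}. The opposite operation, projection of
radiative events onto Born kinematics, is studied in \cite{bornproj}.

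The work closest to ours is older. Kleiss \cite{kleiss} showed that for one
emission from a pair of massless fermions the cross section is a sum of two
Born cross sections with positive coefficients; see also
\cite{mustraal,seymour}. One fermion, chosen at random, keeps its Born
direction, and all correlations with the production process come out
exactly. We are not aware of an extension to massive particles or to several
emissions, nor of a proof that there is none.

The purpose of this paper is to settle that question for both decays of
Ref.~\cite{NXW}. For pions the extension exists at every multiplicity. It
removes the large weights together with the need for spin information. The
direction to be preserved is not that of any particle, and it lies outside
the decay plane. For the $W$ an exact extension is impossible, and we bound
from both sides the weight which is then needed.

Some of our tools come from quantum information theory. The algorithms we
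consider are classical post-processings of a measurement \cite{martens}. For
massless leptons, mixtures of Born tensors are the classical spin states of
\cite{giraud}. Our quantities $\Lambda-1$ and $C$ are analogues of the
robustness \cite{robust} and of the concurrence \cite{wootters}.

Throughout, production and decay are assumed to factorize, so interference
with initial state radiation is left out. Final state spins are summed over.
We do not calculate virtual corrections.

Section 2 collects the amplitudes. Section 3 gives the general algorithm and
the condition for its exactness. Sections 4 and 5 apply them to $\gamma^*$
and $W$ decays, and Section 6 is a summary. The $W$ matrix elements are
derived in the Appendix.

\section{Amplitudes}

We work in the rest frame of the parent and set its mass to one. The squared
mass of the pion, or of the charged lepton, is $\mu$. For a parent with
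polarization three-vector $\bm e$ the amplitude is written as
$\bm H_h^\dagger\bm e$, where $h$ labels the final spins. Couplings and the
overall form factor are omitted. A dot between three-vectors is the bilinear
product, without complex conjugation.

At Born level let $\bm n$ be the direction of the $\pi^+$, or of the $l^-$.
The matrix $\sum_h\bm H_h\bm H_h^\dagger$, normalized to unit trace, is
\begin{equation}
B_\pi(\bm n)=\bm n\bm n^T,\qquad
B_W(\bm n)=\frac{2\Pi(\bm n)+\mu\,\bm n\bm n^T}{2+\mu}.
\label{born}
\end{equation}
Here $\Pi(\bm n)=\frac12(\one-\bm n\bm n^T-\bm n\cdot\bm S)$, with
$(S_k)_{ij}=-i\epsilon_{kij}$, projects on spin $-1$ along $\bm n$. The $W^+$
decay follows by $CP$.

Consider $\gamma^*\to\pi^+(q_1)\pi^-(q_2)\gamma(k)$ and define
\begin{equation}
a=2q_1\cdot k=\frac{x(1-\zeta)}2,\quad
b=2q_2\cdot k=\frac{x(1+\zeta)}2,\quad
\delta=\frac{ab}{x},\quad \beta^2=1-4\mu .
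\end{equation}
The pion energies are $(1-b)/2$ and $(1-a)/2$. Up to a rotation, the momenta
are
\begin{equation}
\bm k=\Bigl(0,0,\frac x2\Bigr),\quad
\bm q_1=\Bigl(\tau,0,\frac{\zeta-b}2\Bigr),\quad
\bm q_2=\Bigl(-\tau,0,-\frac{\zeta+a}2\Bigr),
\label{mom}
\end{equation}
where $4\tau^2=(1-x)(1-\zeta^2)-4\mu\ge0$. The scalar QED current, eq.~(2) of
\cite{NXW}, is
\[
(q_1+k-q_2)^\nu\frac{q_1\cdot\epsilon}{q_1\cdot k}
+(q_2+k-q_1)^\nu\frac{q_2\cdot\epsilon}{q_2\cdot k}-2\epsilon^\nu .
\]
For a real polarization with $\epsilon^0=0$ its space part becomes
\begin{equation}
\bm H=-2\Bigl[\bm\epsilon+2(\bm q_1\cdot\bm\epsilon)
\Bigl(\frac{\bm q_1}b-\frac{\bm q_2}a\Bigr)\Bigr],\qquad
\frac{\bm q_1}b-\frac{\bm q_2}a=\frac{(2\tau,0,\zeta)}{2\delta}.
\end{equation}
We choose the two linear polarizations at $45^\circ$ to the decay plane,
$\bm\epsilon_\pm=(1,\pm1,0)/\sqrt2$. Then
\begin{equation}
\bm H_\pm=-\frac{\sqrt{4\delta^2+2\beta^2\tau^2}}{\delta}\;\bm n_\pm,\qquad
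\bm n_\pm=\frac{(\delta+2\tau^2,\;\pm\delta,\;\tau\zeta)}
{\sqrt{2\delta^2+\beta^2\tau^2}} .
\label{axes}
\end{equation}
The $\bm n_\pm$ are unit vectors because $4\tau^2+4\delta+\zeta^2=\beta^2$.
The Born amplitude is $\beta\bm n$. Each complete radiative amplitude is
therefore a multiple of a Born amplitude, with no remainder.

Amplitudes with $N$ photons follow from the Feynman rules by recursion. For
a set $I$ of photons let $K_I=\sum_{i\in I}k_i$. The $\pi^+$ line which
emits this set gives a factor $\phi_1(I)$, with $\phi_1(\emptyset)=1$ and
\begin{equation}
\bigl[(q_1+K_I)^2-\mu\bigr]\phi_1(I)=
\sum_{i\in I}2\epsilon_i\cdot(q_1+K_I)\,\phi_1(I\setminus i)
-\sum_{\{i,j\}\subset I}2\epsilon_i\cdot\epsilon_j\,
\phi_1(I\setminus\{i,j\}).
\label{rec}
\end{equation}
The factor $\phi_2$ of the $\pi^-$ line is obtained by $q_1\to q_2$,
$\epsilon_i\to-\epsilon_i$. The amplitude is
\begin{equation}
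\bm H=\sum_{I,J}2(\bm q_1+\bm K_I)\,\phi_1(I)\phi_2(J)
-2\sum_i\bm\epsilon_i\sum_{I,J\not\ni i}\phi_1(I)\phi_2(J).
\label{HN}
\end{equation}
The first sum runs over the partitions of all photons into two sets, and the
last over the partitions of all photons except $i$. No denominator vanishes.
For linear polarizations $\bm H$ is thus a real vector, for every $N$.

\section{Cross section and its separation into Born terms}

Let $\rho$ be the spin density matrix of the parent, and $\Phi$ a point of
the exact phase space with $N\ge1$ photons. Soft photons are excluded by a
rotation invariant cut, as are collinear ones if $\mu=0$. Born and radiative
events have the distributions
\begin{equation}
3\Tr[\rho B(\bm n)]\,dn,\qquad
3\,\sigma(\Phi)\Tr[\rho D(\Phi)]\,d\Phi,\qquad
D=\frac{\sum_h\bm H_h\bm H_h^\dagger}{\sum_h|\bm H_h|^2},
\label{target}
\end{equation}
where $dn=d\Omega/4\pi$ and $\sigma$ is the spin averaged emission density.
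Under a rotation $O$, both $\sigma$ and $d\Phi$ are invariant and
$D(O\Phi)=OD(\Phi)O^T$. The average of this matrix over $O$ is $\one/3$.
Hence the emission probability $P_\gamma=\sum_N\int\sigma\,d\Phi$ does not
depend on $\rho$. We assume that $P_\gamma\le1$.

Suppose that to each $\Phi$ we assign unit vectors $\bm n_j$, called axes,
and probabilities $p_j$, such that
\begin{equation}
D\le\lambda\bar B,\qquad \bar B=\sum_jp_jB(\bm n_j).
\label{dom}
\end{equation}
The inequality means that $\lambda\bar B-D$ is positive semidefinite. Its
trace gives $\lambda\ge1$, and $\lambda=1$ forces $D=\bar B$. A Born event
with direction $\bm n$ is processed as follows.
\begin{enumerate}
\item With probability $1-P_\gamma$ leave it unchanged. Otherwise draw a
configuration $\Phi_0$ from $\sigma\,d\Phi/P_\gamma$.
\item Choose an axis $\bm n_j(\Phi_0)$ with probability $p_j(\Phi_0)$.
\item Rotate $\Phi_0$ so that $\bm n_j$ coincides with $\bm n$, with a
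uniform azimuth around $\bm n$. Call this rotation $O$. The new event is
$O\Phi_0$.
\item Assign the spin weight
$w=\Tr[\rho\,OD(\Phi_0)O^T]/\Tr[\rho\,O\bar B(\Phi_0)O^T]$.
\end{enumerate}
Only step 4 refers to $\rho$.

To verify the algorithm, fix $\Phi_0$ and $j$. For isotropic $\bm n$, step 3
would distribute $O$ with the invariant measure $dO$. Since $\bm n=O\bm n_j$,
the actual distribution is $3\Tr[\rho\,OB(\bm n_j)O^T]\,dO$. The sum over $j$
gives $3\Tr[\rho\,O\bar BO^T]\,dO$. By (\ref{dom}), the numerator of $w$
vanishes wherever its denominator does, and $0\le w\le\lambda$. For any
observable $F$, the radiative events then contribute
\begin{equation}
\langle wF\rangle=\int d\Phi_0\,dO\;3\,\sigma(\Phi_0)
\Tr[\rho D(O\Phi_0)]F(O\Phi_0)
=\int d\Phi\;3\,\sigma\Tr[\rho D]\,F ,
\label{exact}
\end{equation}
which is (\ref{target}).

The effect of omitting step 4 is also controlled. From (\ref{dom}),
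$\bar B=D/\lambda+(1-1/\lambda)D'$ with some density matrix $D'$, so
\begin{equation}
\bar B-D=(1-1/\lambda)(D'-D).
\end{equation}
Both $D'$ and $D$ define normalized densities of $O$ with values between 0
and 3. We obtain:

\begin{result}
If (\ref{dom}) holds, steps 1--4 give the exact radiative distribution for
every $\rho$, with $0\le w\le\lambda$. Without step 4, the probability of any
set of events is wrong by at most $(1-1/\lambda)P_\gamma$, and the density by
at most $3(1-1/\lambda)\sigma(\Phi)$.
\end{result}

Let $\Lambda(\Phi)$ be the smallest $\lambda$ which (\ref{dom}) allows at
$\Phi$. We now show that no other construction does better. Call an
algorithm \emph{spin-blind} if it turns $\bm n$ into $\Phi$ with a transition
probability $K(\bm n,d\Phi)\ge0$ independent of $\rho$. This covers any phase
space mapping, any number of channels and any iteration.

Assume that $K$ gives the correct distribution for an unpolarized parent.
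Assume also that a weight makes it exact for every $\rho$, and that this
weight never exceeds $\lambda$ in an open region $U$. For each $E\subset U$
the exact probability is then at most $\lambda$ times the generated one. As
$\rho$ is arbitrary,
\begin{equation}
\int_E\sigma D\,d\Phi\le\lambda\int B(\bm n)K(\bm n,E)\,dn,\qquad
\int_E\sigma\,d\Phi=\int K(\bm n,E)\,dn .
\end{equation}
Divide the first relation by the second and shrink $E$ to a point $\Phi$
where $\sigma>0$. The left side tends to $D(\Phi)$ by continuity. The right
side is $\lambda$ times an element of the convex hull of the $B(\bm n)$.
This hull is compact, so (\ref{dom}) holds in the limit.

\begin{result}
No such algorithm can be corrected, near $\Phi$ and for all $\rho$, by a
weight whose upper bound is less than $\Lambda(\Phi)$. A spin-blind algorithm
which is exact for all $\rho$ without a weight exists if and only if
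$D(\Phi)$ is everywhere a mixture of Born matrices.
\end{result}

For comparison, one can always discard $\bm n$ and orient $\Phi_0$
isotropically. This corresponds to $\bar B=\one/3$ and $\lambda=3$, and the
whole spin dependence must then be supplied by the weight.

\section{Results for $\gamma^*$ decay}

Let us begin with one photon. Equation (\ref{axes}) states that
\begin{equation}
D=\tfrac12B_\pi(\bm n_+)+\tfrac12B_\pi(\bm n_-),
\label{two}
\end{equation}
so $\lambda=1$ and step 4 is absent. It remains to specify step 1. We have
$\sum|\bm H_\pm|^2=8+4\beta^2\tau^2/\delta^2$, against $\beta^2$ at Born
level. The ratio of the three-body to the two-body phase space is
$da\,db/(16\pi^2\beta)$, with $da\,db=x\,dx\,d\zeta/2$. Restoring the factor
$4\pi\alpha$, we get the known spin averaged spectrum in the form
\begin{equation}
\frac{d\Gamma}{\Gamma_0}=\frac{2\alpha}{\pi\beta}\,
\frac{dx\,d\zeta}{x(1-\zeta^2)}\;w_0,\qquad
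w_0=1-x-\frac{4\mu}{1-\zeta^2}+\frac{x^2(1-\zeta^2)}{2\beta^2}.
\label{spec}
\end{equation}
The first three terms of $w_0$ add up to $4\tau^2/(1-\zeta^2)\ge0$. Since
$\tau^2\ge0$ implies $x\le\beta^2$, the last term is at most $x/2$. Hence
$0\le w_0\le1-x/2$. For $\mu\to0$ the last term integrates to $\alpha/\pi$,
which is the size of the 0.2\% hard photon surplus found in \cite{NXW}.

\begin{result}
Generate $x$ and $\zeta$ from the factor in front of $w_0$ in (\ref{spec}).
Accept them with probability $w_0$ if $\tau^2\ge0$, and otherwise keep the
Born event. After acceptance, build the momenta (\ref{mom}) and choose
$\bm n_+$ or $\bm n_-$ with equal probability. Rotate this axis onto the Born
$\pi^+$ direction, with uniform azimuth. The resulting unweighted events
follow the complete first order matrix element, for every pion mass and every
spin state of the $\gamma^*$.
\end{result}

The acceptance does not depend on $\bm n$, so rejected trials do not distort
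the Born sample. The two-body amplitude has only one Lorentz structure.
Virtual corrections therefore enter only through the normalization, where
$\Gamma_0$ is replaced by the corrected total rate. For $x\to0$ at fixed
$\zeta$ both axes tend to the direction of $(2\tau,0,\zeta)$, which is that
of $\bm q_1$. A soft photon thus leaves the Born event untouched.

Two axes are needed. Take unpolarized beams of massless electrons along the
unit vector $\bm t$, so that $\rho=(\one-\bm t\bm t^T)/2$, and use one axis
only, however chosen. The largest eigenvalue of (\ref{two}) is $1-\eta$,
where $\eta=\delta^2/(2\delta^2+\beta^2\tau^2)>0$. If $\theta$ is the Born
scattering angle, then $w\ge\eta/\sin^2\theta$. At fixed $\Phi_0$,
\begin{equation}
\langle w^2\rangle\ge\frac34\,\eta^2\int_{-1}^1
\frac{d\cos\theta}{\sin^2\theta}=\infty .
\end{equation}
The Born zero thus gives every single axis mapping an infinite variance.
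Further, $D$ has a nonzero component normal to the decay plane. Axes along
the particle momenta, as in \cite{kleiss}, cannot reproduce it.

We turn to $N$ photons. The matrix $\re D$ is real, positive semidefinite and
of unit trace. Take its three eigenvectors as axes and its eigenvalues as
probabilities. The sign of each axis is free, and we fix it by
$\bm n_j\cdot(\bm q_1-\bm q_2)\ge0$. Then
\begin{equation}
\bar B=\re D,\qquad D\le D+D^*=2\bar B .
\end{equation}
The amplitudes (\ref{HN}) are real, so for them $D=\bar B$. For complex
amplitudes $\im D$ is antisymmetric, and it drops out of $w$ whenever $\rho$
is real.

\begin{result}
For $\gamma^*\to\pi^+\pi^-N\gamma$ at tree level in scalar QED, steps 1--3
are exact for all $N$ and all $\rho$. With arbitrary decay amplitudes they
are exact for all real $\rho$, in particular for annihilation of unpolarized
beams. If both the amplitudes and $\rho$ are complex, then $w\le2$.
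\end{result}

The second statement does not rely on scalar QED. It covers structure
dependent emission, intermediate resonances and loop amplitudes, as long as
the distribution has the form (\ref{target}).

The spin averaged sampling in step 1 has a bounded weight as well. Put
$a_i=2q_1\cdot k_i$ and $b_i=2q_2\cdot k_i$, so that $\sum_i(a_i+b_i)\le1$.
Any subsystem of the final state has a three-momentum of at most $1/2$. The
coefficients in the two sums of (\ref{rec}) are therefore bounded by 1 and by
2, and the bracket on the left is at least $\sum_Ia_i$. Let
$\kappa=(1+\sqrt5)/2$. Then $|\phi_1(I)|\le\prod_I\kappa/a_i$ follows by
induction, because
\[
\frac1{\sum_I a_i}\Bigl[\frac{\sum_I a_i}\kappa
+\frac{2\sum_{i<j}a_ia_j}{\kappa^2}\Bigr]
\le\frac1\kappa+\frac1{\kappa^2}=1 .
\]
Insert this and the same bound for $\phi_2$ into (\ref{HN}). With
$a_ib_i/(a_i+b_i)\le(a_i+b_i)/4$ and $a_i,b_i\ge2\mu k_i^0$ one finds
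\begin{equation}
|\bm H|\le\Bigl(1+\frac1{2\kappa}\Bigr)\prod_{i=1}^N
\kappa\Bigl(\frac1{a_i}+\frac1{b_i}\Bigr)
\le\frac43\prod_{i=1}^N\frac\kappa{\mu k_i^0}.
\end{equation}
For each $N$, step 1 can thus be performed by rejection from
$d\Phi/\prod_i(k_i^0)^2$, with a bound independent of the soft cut. The
constant is crude, and a practical program would presample the collinear
peaks too.

\section{Results for $W$ decay}

For the $W$ the Born matrix is dominated by a circular polarization. We
therefore look for a bound on an arbitrary amplitude $\bm H$ in terms of
circular ones. Let $\bm s$ be a real unit vector orthogonal to $\re\bm H$ and
$\im\bm H$, and set
\begin{equation}
\bm Z_\pm=\bm H\pm i\sqrt{\bm H\cdot\bm H}\;\bm s .
\label{Z}
\end{equation}
Then $|\bm Z_\pm|^2=|\bm H|^2+|\bm H\cdot\bm H|$ and
$\bm Z_\pm\cdot\bm Z_\pm=0$. The second relation says that the real and
imaginary parts of $\bm Z_\pm$ are orthogonal and equally long. Hence
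$\bm Z_\pm\bm Z_\pm^\dagger=|\bm Z_\pm|^2\,\Pi(\bm n_\pm)$, with $\bm n_\pm$
along $\im\bm Z_\pm\times\re\bm Z_\pm$. Moreover,
\begin{equation}
\tfrac12\sum_\pm\bm Z_\pm\bm Z_\pm^\dagger
=\bm H\bm H^\dagger+|\bm H\cdot\bm H|\,\bm s\bm s^T\ge\bm H\bm H^\dagger,
\qquad \Pi(\bm n)\le\Bigl(1+\frac\mu2\Bigr)B_W(\bm n).
\end{equation}
Apply this to each $\bm H_h$, and give the axes $\bm n_{h\pm}$ probabilities
proportional to $|\bm Z_{h\pm}|^2$. Condition (\ref{dom}) then holds with
\begin{equation}
\lambda=\Bigl(1+\frac\mu2\Bigr)(1+C),\qquad
C=\frac{\sum_h|\bm H_h\cdot\bm H_h|}{\sum_h|\bm H_h|^2}\le1 .
\label{lam}
\end{equation}

For $W^-\to l^-(p)\bar\nu(q)\gamma(k)$ we can evaluate $C$. Define
\begin{gather}
a=2p\cdot k,\quad b=2q\cdot k,\quad c=2p\cdot q,\quad x=a+b,\quad
\mb=1-\mu=x+c,\nonumber\\
r=\frac{\mu b}{\mb a},\qquad c_p=\mb-b,\qquad c_q=\mb(1-2r)-a,\qquad
\bm m=c_p\bm p-c_q\bm q .
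\end{gather}
The Gram determinant of $p,q,k$ gives
\begin{equation}
4|\bm p\times\bm q|^2=ab\,(c-r\mb)\ge0 .
\label{gram}
\end{equation}
The Appendix shows that $D=G/\Tr G$, where
\begin{gather}
G=g\one-2\mb\bigl[\bm p\bm p^T+(1-2r)\,\bm q\bm q^T\bigr]-\bm m\cdot\bm S,
\qquad g=\mb(c-r\mb)+\frac{a^2+b^2}2,\label{G}\\
\Tr G=(2+\mu)g+\mu ab,\qquad
C=\frac{\mu(g+ab)}{2g+\mu(g+ab)} .\label{C}
\end{gather}
The value of $C$ refers to photons of definite helicity. By (\ref{gram}),
$ab\le g$. Therefore $C\le\mu/(1+\mu)$, and (\ref{lam}) is at most
$1+3\mu/2$.

\begin{result}
For $W\to l\nu N\gamma$ the axes defined by (\ref{Z}) give $w\le2+\mu$, for
any $N$, any amplitudes and any $\rho$. For one photon at tree level they
give $w\le1+3\mu/2$.
\end{result}

For muons $3\mu/2=2.6\cdot10^{-6}$. By Result 1, step 4 can then be omitted
for single emission. The error in the density is below $8\cdot10^{-6}$ of the
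spin averaged density, at every point of phase space and for every
polarization.

For $\mu>0$ these axes turn a fraction of order $\mu$ of the events by a
finite angle, even if the photons are very soft. This can be avoided. Let
$\hat{\bm p}$ be the lepton direction and $\gamma$ the largest eigenvalue of
$D-B_W(\hat{\bm p})$. Then $D\le B_W(\hat{\bm p})+\gamma\one$, and $\one/3$
is the average of $B_W$ over the six coordinate directions. This is a second
solution of (\ref{dom}), with $\lambda=1+3\gamma$, in which $\hat{\bm p}$ has
probability $1/\lambda$. At each point we may use the solution with the
smaller $\lambda$. Result 5 still holds, and in the soft limit, where
$\gamma\to0$, the Born event is preserved.

Let us now show that the weight cannot be removed altogether. For a real unit
vector $\bm\xi$, eq.~(\ref{born}) gives $\bm\xi^TB_W\bm\xi\le1/(2+\mu)$.
Consequently
\begin{equation}
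\Lambda\ge(2+\mu)\,\bm\xi^TD\,\bm\xi .
\label{wit}
\end{equation}
For one photon, take $\bm\xi$ in the decay plane and orthogonal to $\bm m$.
Then $(\bm p\cdot\bm\xi)^2$ and $(\bm q\cdot\bm\xi)^2$ equal
$|\bm p\times\bm q|^2/|\bm m|^2$ times $c_q^2$ and $c_p^2$ respectively. From
(\ref{gram})--(\ref{C}),
\begin{equation}
\Lambda-1\ge-\frac{(2+\mu)\,ab}{\Tr G}\;\Delta,\qquad
\Delta=\frac\mu{2+\mu}
+\frac{\mb\,(c-r\mb)\,[c_q^2+(1-2r)c_p^2]}{2|\bm m|^2}.
\label{Delta}
\end{equation}
Fix $0<\mu<1$ and $0<r<1$, and let $a,b\to0$. Then $c,c_p\to\mb$,
$c_q\to\mb(1-2r)$ and $|\bm m|\to\mb^2(1-r)$, so that
\begin{equation}
\Delta\to\frac\mu{2+\mu}+1-2r .
\end{equation}
This is negative for $r>(1+\mu)/(2+\mu)$. Hence $\Lambda>1$ on an open set,
for every nonzero lepton mass. For a light lepton this set lies in its dead
cone.

The size of the effect is seen in the limit $\mu\to0$ at fixed $b$ and $r$,
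with $b+r<1$. There $ab\simeq\mu b^2/r$, $g\to1-b-r+b^2/2$, $|\bm m|\to g$
and $c_q^2+(1-2r)c_p^2\to2g(1-2r)$. Equation (\ref{Delta}) becomes
\begin{equation}
\Lambda-1\ge\mu\,\frac{b^2(2r-1)(1-b-r)}{r\,g^2}+o(\mu).
\end{equation}
For $r=1-b-b^2/2$ the coefficient of $\mu$ is $1-1/(2r)$, which tends to
$1/2$ at small $b$.

With two photons the obstruction is of order one, already at $\mu=0$. Let the
lepton and the antineutrino move along $+z$, and both photons along $-z$. No
propagator is singular in this configuration. The fermion helicities cancel,
and the photons carry $J_z=0$ or $\pm2$. Only a $W$ with $J_z=0$ can
therefore decay in this way. Its amplitude is calculated in the Appendix,
eq.~(\ref{twoph}), and it is not zero. Thus $D=\hat{\bm z}\hat{\bm z}^T$, and
(\ref{wit}) gives $\Lambda\ge2$. The right side of (\ref{wit}) is continuous,
so it is close to 2 in a neighbourhood.

Finally, add one more photon in a direction where its eikonal factor is not
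zero. As its energy tends to zero, all the $\bm H_h$ are multiplied by this
factor, and $D$ tends to the matrix without that photon. Both obstructions
therefore persist at all higher $N$.

\begin{result}
Consider $W\to l\nu N\gamma$ at tree level, with a sufficiently low soft cut.
A spin-blind algorithm exact for all $\rho$ exists if and only if $N=1$ and
$\mu=0$. Over the phase space without cuts, $\sup\Lambda=2$ for $\mu=0$ and
every $N\ge2$. For $N=1$ and $\mu\to0$,
\[
\tfrac12\mu+o(\mu)\le\sup\Lambda-1\le\tfrac32\mu .
\]
\end{result}

The one case which survives, $N=1$ with $\mu=0$, is the prescription of
\cite{kleiss}.

\section{Summary}

Radiation can be added exactly to Born decays of unknown polarization if and
only if the radiative decay matrix is a mixture of Born matrices. If it is
not, the matrix inequality (\ref{dom}) determines the smallest possible bound
on the correcting weight.

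For $\gamma^*\to\pi^+\pi^-$ the condition holds at tree level for any number
of photons. The large weights and the dependence on the $\gamma^*$ spin met
in \cite{NXW} come from the way the radiative event is oriented. With the
axes (\ref{axes}) both disappear, and the only weight left is $w_0\le1$. For
unpolarized beams any model of hard photon emission can be treated by the
same method.

For $W\to l\nu$ the condition fails as soon as the lepton has a mass or a
second photon is present. The first failure is of order $m_l^2/M_W^2$ and is
negligible for electrons and muons. The second reaches a factor of two for
some hard configurations. It applies to every shower which sees only the Born
momenta and has the correct unpolarized distribution. If the spin state is
known, a weight of at most $2+m_l^2/M_W^2$ restores exactness at any
multiplicity.

We have not implemented the algorithms. Their input is the decay amplitudes
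and the spin averaged density, so exponentiation and virtual corrections must
be supplied from elsewhere. For a massive lepton, virtual corrections can
also change the angular distribution of non-radiative $W$ decays, and our
bounds do not cover that effect.

\appendix
\section{Matrix elements for $W$ decay}

We need only photons with parallel momenta $k_i=x_ik$, $\sum x_i=1$. Their
tree amplitudes follow from the exact wave functions in the plane wave
$A=\sum_i\epsilon_ie^{ix_i\varphi}$, where $\varphi=k\cdot X$ and the charge
is absorbed into $A$. With $P=p+q+k$, the outgoing lepton \cite{volkov} and
the incoming $W$ (see e.g.\ \cite{kurilin}) are described by
\begin{align}
\bar\psi&=\bar u(p)\Bigl(1+\frac{\slashed A\slashed k}a\Bigr)
\exp\Bigl[ip\cdot X+i\!\int\!\frac{2p\cdot A-A^2}a\,d\varphi\Bigr],
\nonumber\\
W&=e(\varphi)\exp\Bigl[-iP\cdot X
-i\!\int\!\frac{2P\cdot A-A^2}x\,d\varphi\Bigr],\label{volkov}\\
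e(\varphi)&=e+\frac2x\bigl[(A\cdot e)\,k-(k\cdot e)\,A\bigr]
-\frac{2A^2}{x^2}(k\cdot e)\,k .\nonumber
\end{align}
The vector $e(\varphi)$ obeys
$(k\cdot P)\,de^\alpha/d\varphi=F^{\alpha\beta}e_\beta$. With
$\nabla=\partial+iA$, the field $W$ then solves the unitary gauge equations
$(\nabla^2+1)W^\alpha+2iF^{\alpha\beta}W_\beta=0$ and $\nabla\cdot W=0$. The
$WW\gamma$ and $WW\gamma\gamma$ vertices are thus included. The amplitude is
the term of $\bar\psi\slashed WP_Lv(q)e^{iq\cdot X}$ which is linear in each
$\epsilon_i$.

For one photon we use
$[\slashed\epsilon\slashed k,\slashed e]
=2(k\cdot e)\slashed\epsilon-2(\epsilon\cdot e)\slashed k$ and obtain
\begin{equation}
{\cal M}=\frac bx\;\bar u(p)\Bigl[(J\cdot\epsilon)\,\slashed e
+\frac{\slashed\epsilon\slashed k\slashed e}a
-\frac{\slashed e\slashed k\slashed\epsilon}b\Bigr]P_Lv(q),\qquad
J=\frac{2p}a-\frac{2q}b .
\label{oneph}
\end{equation}
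This is the amplitude used in \cite{NXW}, in the factorized form of
\cite{goebel}. To square it, define the matrix $T$ by
$\Tr[\slashed y\slashed eP_L\slashed z\slashed e^*]
=2\bm e^\dagger T(y,z)\bm e$, that is
\begin{equation}
T(y,z)=\bm y\bm z^T+\bm z\bm y^T+(y\cdot z)\one
-(z^0\bm y-y^0\bm z)\cdot\bm S .
\label{T}
\end{equation}
Leave out the factor $2b^2/x^2$ and sum over final spins. The squares of the
three terms in (\ref{oneph}) give
\[
-J^2\,T(p,q),\qquad \frac2a\,T(k,q),\qquad \frac2b\,T(p,k).
\]
The interferences of the first term with the second and third give
\[
T(J,q)-\frac{2p\cdot J}a\,T(k,q),\qquad
-T(p,J)+\frac{2q\cdot J}b\,T(p,k).
\]
The remaining interference vanishes, since
$\gamma^\alpha\slashed k\slashed e\slashed q\gamma_\alpha\slashed k=0$. We
have $-J^2=4c/(ab)-4\mu/a^2$, $p\cdot J=2\mu/a-c/b$ and $q\cdot J=c/a$. The
sum of all terms, multiplied by $ab/2$, is
\begin{align}
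G&=(c_p+c_q)T(p,q)+c_qT(k,q)+c_pT(p,k)-aT(q,q)-bT(p,p)\nonumber\\
&=c_qT(P,q)+c_pT(p,P)-\mb(1-2r)\,T(q,q)-\mb\,T(p,p).
\label{GT}
\end{align}
Insert (\ref{T}), with $2p^0=c_p+2\mu$ and $2q^0=\mb-a$. This gives
(\ref{G}), where the coefficient of $\one$ is
\[
g=c_qq^0+c_pp^0-\mu\mb
=\tfrac12(\mb-a)^2+\tfrac12(\mb-b)^2-r\mb^2 .
\]
From $2|\bm p|^2=c_p^2/2-2\mu b$ and $2|\bm q|^2=(\mb-a)^2/2$ we get
$2|\bm p|^2+2(1-2r)|\bm q|^2=g-\mu ab/\mb$. The trace in (\ref{C}) follows.
The spin averaged spectrum needed in step 1 is
\begin{equation}
\frac{d\Gamma}{\Gamma_0}=\frac\alpha\pi\,\frac{b\,da\,db}{a\,x^2}\;
\frac{\Tr G}{(2+\mu)\mb^2}.
\end{equation}
Its last factor is at most one, because
$\Tr G/(2+\mu)\le g+ab\le\mb c+x^2/2\le\mb^2$.

Next we calculate $C$. For a photon of definite helicity, either
$\slashed\epsilon\slashed kP_L=0$ or $\slashed\epsilon\slashed kP_R=0$, so
one of the last two terms in (\ref{oneph}) is absent. For either lepton spin,
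the current which multiplies $e_\alpha$ then has the form
$\bar\chi\gamma^\alpha P_L\chi'$. By the Fierz identity this four-vector has
zero square. Hence $|\bm H_h\cdot\bm H_h|=|H_h^0|^2$. The sum of these terms
is the squared amplitude with $e$ replaced by $P$. In (\ref{GT}) this
replaces $T(y,z)$ by
\[
2y^0z^0-y\cdot z=\Tr T(y,z)-2\,y\cdot z .
\]
The sum is therefore $\Tr G-2g=\mu(g+ab)$, which completes (\ref{C}).

For the two photon configuration of Section 5, set $\mu=0$ and
\[
k=\tfrac12(1,0,0,-1),\quad \ell=\tfrac12(1,0,0,1),\quad
p=a\ell,\quad q=b\ell,\quad e=\ell-k,
\]
with $a,b>0$ and $x=a+b=1$. Polarize both photons along
$\epsilon=(0,1,0,0)$. Then $A=f\epsilon$ with
$f=e^{ix_1\varphi}+e^{ix_2\varphi}$, and $e(\varphi)=e-f\epsilon+f^2k$. We
use $\slashed\ell v=0$, $\bar u\slashed\epsilon P_Lv=0$ and
$\slashed\epsilon\slashed k\slashed\epsilon=\slashed k$. The vertex reduces
to
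\[
-{\cal N}e^{-i\varphi}\Bigl(1+\frac baf^2\Bigr)
\exp\Bigl[i\frac ba\int f^2d\varphi\Bigr],\qquad
{\cal N}=\bar u\slashed kP_Lv,\quad|{\cal N}|^2=ab .
\]
In both $f^2$ and $i\int f^2d\varphi$, the term containing each photon once
is $2e^{i\varphi}$. Thus
\begin{equation}
{\cal M}=-\frac{4b}a\,{\cal N},\qquad |{\cal M}|^2=\frac{16b^3}a\ne0 .
\label{twoph}
\end{equation}
As a check, replace $e$ by $P$. The relative sign of the two contributions
changes and they cancel, as current conservation requires for massless
leptons.

\begin{thebibliography}{99}
\bibitem{photos} E.~Barberio and Z.~W\c{a}s, Comput. Phys. Commun. {\bf 79}
(1994) 291; P.~Golonka and Z.~W\c{a}s, Eur. Phys. J. C {\bf 45} (2006) 97.
\bibitem{NXW} G.~Nanava, Q.~Xu and Z.~W\c{a}s, arXiv:0906.4052.
\bibitem{cpp} N.~Davidson, T.~Przedzinski and Z.~W\c{a}s, Comput. Phys.
Commun. {\bf 199} (2016) 86, arXiv:1011.0937.
\bibitem{tau} N.~K.~Baghel, S.~Banerjee and Z.~W\c{a}s, arXiv:2612.01261.
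\bibitem{vincia} F.~Abudin\'en, G.~Morgante and P.~Skands, arXiv:2611.07366.
\bibitem{babayaga} E.~Budassi et al., arXiv:2601.19530.
\bibitem{sherpa} S.~Delorme et al., arXiv:2611.07067.
\bibitem{phokhara} T.~Dave, L.~Flower, J.~Paltrinieri and
W.~J.~Torres Bobadilla, arXiv:2611.27883.
\bibitem{powheg} S.~Alioli, P.~Nason, C.~Oleari and E.~Re, arXiv:0805.4802.
\bibitem{bornproj} R.~Balsach, G.~Marinelli and F.~J.~Tackmann,
arXiv:2612.11889.
\bibitem{kleiss} R.~Kleiss, Phys. Lett. B {\bf 180} (1986) 400.
\bibitem{mustraal} F.~A.~Berends, R.~Kleiss and S.~Jadach, Comput. Phys.
Commun. {\bf 29} (1983) 185.
\bibitem{seymour} M.~H.~Seymour, Nucl. Phys. B {\bf 436} (1995) 443,
hep-ph/9410244.
\bibitem{martens} H.~Martens and W.~M.~de Muynck, Found. Phys. {\bf 20}
(1990) 255.
\bibitem{giraud} O.~Giraud, P.~Braun and D.~Braun, arXiv:0805.2592;
M.~Ku\'s and I.~Bengtsson, arXiv:0905.0933.
\bibitem{robust} G.~Vidal and R.~Tarrach, Phys. Rev. A {\bf 59} (1999) 141;
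M.~Steiner, Phys. Rev. A {\bf 67} (2003) 054305.
\bibitem{wootters} W.~K.~Wootters, Phys. Rev. Lett. {\bf 80} (1998) 2245.
\bibitem{volkov} D.~M.~Volkov, Z. Phys. {\bf 94} (1935) 250.
\bibitem{kurilin} A.~V.~Kurilin, hep-ph/0210194.
\bibitem{goebel} C.~J.~Goebel, F.~Halzen and J.~P.~Leveille, Phys. Rev. D
{\bf 23} (1981) 2682.
\end{thebibliography}

\end{document}
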